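\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Implementation under Information Leakage:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  H\"afner, Pycia, and Zeng show that leakage-proofness is sufficient and, after pruning, necessary for implementing given interim payoffs and a closed outcome requirement when players may see each other's concurrent moves. We give a short proof of their theorem in its full generality. The proof rests on one inequality: no player could raise her interim payoff by watching all the others. The inequality passes directly to limits, and one-person backward induction turns it into a leakage-proof equilibrium. The argument needs neither convergence of conditional payoffs nor an equilibrium existence theorem.

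  \medskip
  \noindent\textbf{JEL codes:} C72, D82, D83
\end{abstract}

\section{Introduction}

A designer who asks for simultaneous moves ordinarily counts on each player choosing in ignorance of what the others choose. On an electronic platform this may be beyond her power, since a fast participant can read a pending message before sending his own. \citet*{HPZ}, henceforth HPZ, ask what can be implemented whatever the pattern of such leaks. In this paper, we give a simpler proof of their main theorem.

A sealed-bid auction illustrates the question. Under the first-price rule, a bidder who has seen her rival's bid will want to adjust her own. Under the second-price rule with private values, she may as well bid her value and disregard what she saw. HPZ call equilibria of the second kind leakage-proof. It is easy to see that their performance is unaffected by leakage. The converse is the substance of the theorem. A game might deliver the designer's target through a different equilibrium for each specification of leakage, and each of these equilibria might use the leaks. The theorem says that such a game, once unused histories are deleted, also delivers the target through a leakage-proof equilibrium.

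HPZ obtain this equilibrium by letting the probability of leakage vanish. Most of their proof is then spent on two tasks. The first is to show that the limiting strategies are optimal at every reachable private history of every leakage environment, for which they track reach probabilities and conditional payoffs along the sequence. The second is to fill in behavior at the other histories, for which they build an auxiliary game and invoke the existence of sequential equilibrium.

We keep their limit and dispense with both constructions. Call a strategy profile \emph{unexploitable} if no type of any player could raise her interim payoff by observing all concurrent moves. This condition mentions no beliefs, no conditioning on histories, and no leakage type space. It consists of weak inequalities between polynomials in the strategies, so it can be read off the limit at once.

We then show that an unexploitable profile is all that is needed. In the pruned game, every move of a player is one that some type of hers would make. Even a player who has herself deviated therefore remains sure that the others are conforming. Deviators have no need to anticipate one another, and there is no game among them to solve: each faces a one-person decision problem, with beliefs given by an explicit formula.

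\subsection{Related Literature}

The model and the theorem are due to HPZ, whose Appendix~A contains the only proof of this statement that we know. We take two ideas from that proof. One is the limit of rare-leakage type spaces, including the convergence of interim payoffs and outcomes. The other is that reachability in a pruned game depends only on a player's own past moves. We prove both below and use none of HPZ's results.

Unexploitability is the requirement in HPZ's sequential posterior equilibrium, imposed once before play begins instead of history by history. For static games it amounts to the posterior optimality of \citet{GL}. In a related vein, \citet{Kalai} derives robustness to changes in timing and observability from the absence of ex-post regret. Other work on games in which a player may observe her opponent's choice includes \citet{SY} and \citet{PZ}.

The device of repairing each player's strategy separately, and only after her own deviations, is also not ours. It is familiar from repeated games with full-support private monitoring \citep{Sekiguchi,KM}; see \citet{SW} for multistage games in which unilateral deviations cannot be detected. Our contribution is to see that the limit need deliver only one interim inequality, and that pruning lets this device do the rest.

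\section{Model}

This section and the first definition of the next restate the framework of HPZ.

\subsection{Environment}

\paragraph{Players, Outcomes, and Payoffs.}
Each player \(i\in N=\{1,\dots,n\}\) privately knows a payoff type \(\theta_i\) from a finite set \(\Theta_i\). The profile \(\theta\) is drawn from a prior \(f\) with full support on \(\Theta=\prod_i\Theta_i\). Outcomes lie in a finite set \(X\), and outcome \(x\) gives player \(i\) utility \(u_i(x,\theta)\). Types may be correlated and values interdependent.

\paragraph{Extensive Forms.}
A game \(G\) has a finite tree of \textbf{public histories}, each a sequence of action profiles. At a nonterminal history \(h\), every active player \(i\) picks an action from \(A_i(h)\). Any resulting profile \(a\) is feasible, and everyone then observes the new history \((h,a)\). Each terminal history is labeled with an outcome.\footnote{We allow an active player to have a single action, as may happen after pruning. Such a move involves no choice and reveals nothing, so she may equally be called inactive.}

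\paragraph{Leakage Orders.}
A \textbf{leakage order} \(\omega\) is a preorder on \(N\), with strict part \(<_\omega\). Within a stage, player \(i\) sees the action of each active \(j<_\omega i\) before choosing her own. Let \(\omega^0\) be the order that makes all players equivalent, so that nothing leaks.

\paragraph{Leakage Type Space.}
A \textbf{leakage type space} \(\mathcal L\) consists of a common prior \(\nu\) on the finitely many leakage orders and a signal function \(\ell_i\) for each player. The order \(\omega\) is drawn from \(\nu\) independently of \(\theta\), and player \(i\) learns her leakage type \(\lambda_i=\ell_i(\omega)\). Only leakage types of positive probability are considered. On \(\operatorname{supp}\nu\), the type \(\lambda_i\) must determine the set \(O_i(\lambda_i)=\{j:j<_\omega i\}\). We write \(\nu_i(\omega\mid\lambda_i)\) for her posterior. The space \(\mathcal L^0\) with \(\nu(\omega^0)=1\) gives the game without leakage.

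\subsection{Equilibrium}

In the environment \((G,\mathcal L)\), a \textbf{private history} \(h_i\) of leakage type \(\lambda_i\) lists a public history \(h\) at which \(i\) is active and the current actions of the active players in \(O_i(\lambda_i)\). A strategy \(S_i\) specifies a mixed action \(S_i(\theta_i,\lambda_i)(h_i)\in\Delta(A_i(h))\) at each of them. A belief system specifies distributions \(\mu_i(\,\cdot\mid\theta_i,\lambda_i,h_i)\) over the pairs \((\theta_{-i},\omega)\) with \(\ell_i(\omega)=\lambda_i\).

\begin{definition}
  The pair \((S,\mu)\) is a \textbf{perfect Bayesian equilibrium} (PBE) if, for all \(i\), \(\theta_i\), \(\lambda_i\), and \(h_i\):
  \begin{enumerate}
    \item Given \(\mu_i\) and \(S_{-i}\), no continuation strategy from \(h_i\) yields a higher expected utility than \(S_i(\theta_i,\lambda_i)\).
    \item If \(h_i\) has positive probability under \(S\) given \((\theta_i,\lambda_i)\), the belief at \(h_i\) is obtained from \(f(\theta_{-i}\mid\theta_i)\nu_i(\omega\mid\lambda_i)\) by Bayes' rule.
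  \end{enumerate}
\end{definition}

\subsection{Pruning and Default Mechanisms}

A \textbf{candidate profile} \(\sigma\) is any strategy profile of the game without leakage, with \(\sigma_i(\theta_i)(h)\in\Delta(A_i(h))\). It can be played in any leakage environment by ignoring the leaks.

\begin{definition}
  The \textbf{game pruned relative to} a candidate profile \(S^G\) is the game \(G^p\) that keeps just those public histories that \(S^G\) reaches with positive probability for some \(\theta\). If the restriction \(S^{G^p}\) of \(S^G\) to \(G^p\) is a PBE strategy profile of \((G^p,\mathcal L^0)\), then \((G^p,S^{G^p})\) is a \textbf{default mechanism}.
\end{definition}

\subsection{Leakage-Proofness}

A private history \(h_i\) is \textbf{\(\sigma\)-reachable} for \((\theta_i,\lambda_i)\) if it has positive probability under \(\sigma\) given these types. A strategy profile \(S\) \textbf{follows} \(\sigma\) if \(S_i(\theta_i,\lambda_i)(h_i)=\sigma_i(\theta_i)(h)\) whenever \(h_i\) is \(\sigma\)-reachable for \((\theta_i,\lambda_i)\). Both terms also apply in the game pruned relative to \(\sigma\), which play under \(\sigma\) never leaves.

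\begin{definition}
  A default mechanism \((G,S^G)\) is \textbf{leakage-proof} if every environment \((G,\mathcal L)\) has a PBE that follows \(S^G\).
\end{definition}

\section{Interim Implementation}
\label{sec:implementation}

The designer's target has two parts. An \textbf{interim-payoff schedule} \(U^\star\) assigns a number \(U_i^\star(\theta_i)\) to every payoff type. An \textbf{outcome requirement} is a nonempty closed set \(\mathcal C\subseteq\Delta(X)^\Theta\) of rules mapping payoff-type profiles to lotteries.

Let \(U_i(\theta_i,\lambda_i;S)\) be player \(i\)'s expected utility under \(S\) given her two types, and let \(\varphi(\omega;S)\in\Delta(X)^\Theta\) be the outcome rule that \(S\) induces at order \(\omega\). For a candidate profile \(\sigma\) these do not depend on \(\lambda_i\) or \(\omega\), and we write \(U_i(\theta_i;\sigma)\) and \(\varphi(\sigma)\).

\begin{definition}
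  A strategy profile \(S\) of \((G,\mathcal L)\) \textbf{implements} \((U^\star,\mathcal C)\) if \(U_i(\theta_i,\lambda_i;S)=U_i^\star(\theta_i)\) for all \(i,\theta_i,\lambda_i\), and \(\varphi(\omega;S)\in\mathcal C\) for all \(\omega\in\operatorname{supp}\nu\). For candidate profiles and default mechanisms, take \(\mathcal L=\mathcal L^0\). The game \(G\) \textbf{implements \((U^\star,\mathcal C)\) under leakage} if every environment \((G,\mathcal L)\) has a PBE that implements \((U^\star,\mathcal C)\).\footnote{HPZ's term is ``interim implements \(U^\star\) and satisfies \(\mathcal C\).''}
\end{definition}

\begin{theorem}[HPZ, Theorem 1]
  \label{thm:main}
  Let \(U^\star\) be any interim-payoff schedule and \(\mathcal C\) any outcome requirement.
  \begin{enumerate}
    \item If a leakage-proof default mechanism \((G,S^G)\) implements \((U^\star,\mathcal C)\), then \(G\) implements \((U^\star,\mathcal C)\) under leakage.
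    \item If \(G\) implements \((U^\star,\mathcal C)\) under leakage, then pruning \(G\) relative to some candidate profile \(S^G\) gives a leakage-proof default mechanism \((G^p,S^{G^p})\) that implements \((U^\star,\mathcal C)\).
  \end{enumerate}
\end{theorem}

We derive part~(2) from two lemmas, linked by the following condition. A \textbf{full-observation strategy} \(\tau_i\) chooses player \(i\)'s mixed action as a function of the public history and the current actions of all other active players. Let \(U_i(\theta_i;\tau_i,\sigma_{-i})\) be the interim payoff of type \(\theta_i\) who uses \(\tau_i\) against \(\sigma_{-i}\).

\begin{definition}
  A candidate profile \(\sigma\) is \textbf{unexploitable} if
  \begin{equation}
    U_i(\theta_i;\tau_i,\sigma_{-i})\leq U_i(\theta_i;\sigma)
    \label{eq:unexploitable}
  \end{equation}
  for all \(i\), all \(\theta_i\), and all full-observation strategies \(\tau_i\).
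\end{definition}

\begin{lemma}[Existence of an unexploitable profile]
  \label{lem:limit}
  If \(G\) implements \((U^\star,\mathcal C)\) under leakage, then some unexploitable candidate profile implements \((U^\star,\mathcal C)\).
\end{lemma}

\begin{lemma}[Completion by backward induction]
  \label{lem:completion}
  If \(\sigma\) is unexploitable and \(G^p\) is the game pruned relative to \(\sigma\), then every environment \((G^p,\mathcal L)\) has a PBE that follows \(\sigma\).
\end{lemma}

\paragraph{Proof Sketch.}
For Lemma~\ref{lem:limit}, suppose that with probability \(\varepsilon\) one randomly chosen player secretly sees everything, and let \(\sigma^\varepsilon\) describe how players behave when they see nothing. The informed player best responds to \(\sigma^\varepsilon\) and earns \(U_i^\star(\theta_i)\), so the left side of \eqref{eq:unexploitable} is at most \(U_i^\star(\theta_i)\). An uninformed player also earns \(U_i^\star(\theta_i)\) and is nearly sure that \(\sigma^\varepsilon\) is being played, so the right side tends to \(U_i^\star(\theta_i)\). For Lemma~\ref{lem:completion}, let each player use \(\sigma\) as long as she has not deviated from it, and a backward-induction best reply to \(\sigma_{-i}\) otherwise. Appendix~\ref{app:proofs} contains the complete proof.

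\section{Discussion}

\subsection{Comparison with the Original Proof}

The longest step in HPZ starts from a profitable deviation at a private history of an arbitrary type space. It refines that history to a full-observation history, bounds its probability away from zero along the sequence, and proves that the conditional payoffs there converge. It then carries the gain back to a rare-leakage environment with a uniform margin. All of this is replaced by passing to the limit in inequality \eqref{eq:informed} below. Individual histories enter our proof only afterwards, through the fact that an optimal plan is optimal at each history it reaches.

HPZ's last step appeals to the existence of sequential equilibrium \citep{KW}, and so to a fixed-point theorem. Ours uses the beliefs \eqref{eq:beliefs} and maximization over finite sets of actions. The only analytic fact we need is that a bounded sequence in Euclidean space has a convergent subsequence.

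\subsection{Beliefs about Leakage Orders}

Leakage-proofness allows off-path behavior to vary with the prior \(\nu\). Our construction shows that this freedom is not needed. The decision problem in the proof of Lemma~\ref{lem:completion} depends on \(\mathcal L\) only through the set \(O_i(\lambda_i)\). If ties are broken by a fixed rule, a player's entire equilibrium strategy therefore depends only on her payoff type and on whom she observes.

\begin{thebibliography}{9}

\bibitem[Green and Laffont(1987)]{GL}
Green, J.~R. and J.-J. Laffont (1987), ``Posterior Implementability in a Two-Person Decision Problem,'' \emph{Econometrica}, 55, 69--94.

\bibitem[H\"afner et~al.(2026)H\"afner, Pycia, and Zeng]{HPZ}
H\"afner, S., M. Pycia, and H. Zeng (2026), ``Mechanism Design with Information Leakage,'' arXiv:2511.00715, version of October 2026.

\bibitem[Kalai(2004)]{Kalai}
Kalai, E. (2004), ``Large Robust Games,'' \emph{Econometrica}, 72, 1631--1665.

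\bibitem[Kandori and Matsushima(1998)]{KM}
Kandori, M. and H. Matsushima (1998), ``Private Observation, Communication and Collusion,'' \emph{Econometrica}, 66, 627--652.

\bibitem[Kreps and Wilson(1982)]{KW}
Kreps, D.~M. and R. Wilson (1982), ``Sequential Equilibria,'' \emph{Econometrica}, 50, 863--894.

\bibitem[Penta and Zuazo-Garin(2022)]{PZ}
Penta, A. and P. Zuazo-Garin (2022), ``Rationalizability, Observability, and Common Knowledge,'' \emph{Review of Economic Studies}, 89, 948--975.

\bibitem[Sekiguchi(1997)]{Sekiguchi}
Sekiguchi, T. (1997), ``Efficiency in Repeated Prisoner's Dilemma with Private Monitoring,'' \emph{Journal of Economic Theory}, 76, 345--361.

\bibitem[Solan and Yariv(2004)]{SY}
Solan, E. and L. Yariv (2004), ``Games with Espionage,'' \emph{Games and Economic Behavior}, 47, 172--199.

\bibitem[Sugaya and Wolitzky(2021)]{SW}
Sugaya, T. and A. Wolitzky (2021), ``The Revelation Principle in Multistage Games,'' \emph{Review of Economic Studies}, 88, 1503--1540.

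\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:implementation}}
\label{app:proofs}

We use one preliminary observation. If \(S\) follows \(\sigma\), then for every terminal history \(z\), every \(\theta\), and every \(\omega\in\operatorname{supp}\nu\),
\begin{equation}
  \Pr(z\mid\theta,\omega;S)=\Pr(z\mid\theta;\sigma).
  \label{eq:same-play}
\end{equation}
To see this, list the moves of each stage so that every player comes after those she observes, and argue by induction. If the moves so far are distributed as under \(\sigma\), then any private history the next mover can face is \(\sigma\)-reachable, because \(f(\theta)\nu(\omega)>0\). Hence she too moves according to \(\sigma\).

\subsection{Proof of Lemma~\ref{lem:limit}}

If \(n=1\), there is nothing to observe, and an implementing PBE of \((G,\mathcal L^0)\) will do. Let \(n\geq2\), and let \(\omega^i\) be the order that puts \(i\) strictly above all other players and makes those players equivalent. For \(\varepsilon\in(0,1)\), give probability \(1-\varepsilon\) to \(\omega^0\) and \(\varepsilon/n\) to each \(\omega^i\). Player \(i\) learns only whether the order is \(\omega^i\); call her \emph{informed} if it is and \emph{uninformed} otherwise.

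Take a PBE of this environment that implements \((U^\star,\mathcal C)\). Uninformed players see only public histories, so their strategies form a candidate profile \(\sigma^\varepsilon\). With \(B=\max_{i,x,\theta}|u_i(x,\theta)|\), we have, for all \(i\), \(\theta_i\), and \(\tau_i\),
\begin{align}
  \varphi(\sigma^\varepsilon)&\in\mathcal C,
  \label{eq:outcome}\\
  \bigl|U_i(\theta_i;\sigma^\varepsilon)-U_i^\star(\theta_i)\bigr|&\leq2B\varepsilon,
  \label{eq:uninformed}\\
  U_i(\theta_i;\tau_i,\sigma^\varepsilon_{-i})&\leq U_i^\star(\theta_i).
  \label{eq:informed}
\end{align}
Here \eqref{eq:outcome} holds because \(\sigma^\varepsilon\) is what is played at \(\omega^0\). Inequality \eqref{eq:uninformed} holds because an uninformed player expects \(U_i^\star(\theta_i)\) and gives \(\omega^0\) probability at least \(1-\varepsilon\). For \eqref{eq:informed}, an informed player knows that she faces \(\sigma^\varepsilon_{-i}\), expects \(U_i^\star(\theta_i)\), and is free to use \(\tau_i\). Doing so cannot raise her interim payoff: she cannot affect play before her first move, and her equilibrium strategy is optimal from that move on.

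Candidate profiles form a finite product of simplices, so \(\sigma^\varepsilon\) converges to some \(\sigma\) along a sequence \(\varepsilon\to0\). Outcome probabilities and interim payoffs are polynomials in the profile, and \(\mathcal C\) is closed. Thus, for each fixed \(i\), \(\theta_i\), and \(\tau_i\), conditions \eqref{eq:outcome}--\eqref{eq:informed} give \(\varphi(\sigma)\in\mathcal C\) and
\[
  U_i(\theta_i;\tau_i,\sigma_{-i})\leq U_i^\star(\theta_i)=U_i(\theta_i;\sigma).
\]
So \(\sigma\) is unexploitable and implements \((U^\star,\mathcal C)\). \qed

\subsection{Proof of Lemma~\ref{lem:completion}}

For a public or private history \(y\), let \(p_j(y\mid\theta_j)\) be the product of the probabilities that \(\sigma_j(\theta_j)\) gives to the actions of player \(j\) recorded in \(y\). Say that \(\theta_j\) \emph{fits} \(y\) if \(p_j(y\mid\theta_j)>0\). Directly from this definition:
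\begin{itemize}
  \item[(\(*\))] A type who fits the history and plays \(\sigma_j\) continues to fit, whatever the others do. A type who does not fit never fits again.
\end{itemize}
Given \(\theta\), the profile \(\sigma\) reaches \(y\) with probability \(\prod_jp_j(y\mid\theta_j)\). A history therefore belongs to \(G^p\) exactly when every player has a type who fits it. In particular, the action profiles available at \(h\) in \(G^p\) form a product set, in which player \(j\) has the actions that \(\sigma_j\) uses for some type who fits \(h\).

\paragraph{Beliefs.}
Fix \((\theta_i,\lambda_i)\) and a private history \(h_i\) in \(G^p\). Each opponent has a type who fits \(h_i\), and \(f\) has full support, so
\[
  w(h_i):=\sum_{\theta_{-i}}f(\theta_{-i}\mid\theta_i)\prod_{j\neq i}p_j(h_i\mid\theta_j)>0.
\]
Given \((\theta_i,\lambda_i)\), the probability of \(h_i\) under \(\sigma\) is \(p_i(h_i\mid\theta_i)w(h_i)\). Hence \(h_i\) is \(\sigma\)-reachable if and only if \(\theta_i\) fits it. Whether or not \(\theta_i\) fits, set
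\begin{equation}
  \mu_i(\theta_{-i},\omega\mid\theta_i,\lambda_i,h_i)
  :=\frac{\nu_i(\omega\mid\lambda_i)\,f(\theta_{-i}\mid\theta_i)\prod_{j\neq i}p_j(h_i\mid\theta_j)}{w(h_i)}.
  \label{eq:beliefs}
\end{equation}
This is her Bayesian posterior against \(\sigma_{-i}\) under any strategy of hers that reaches \(h_i\), since the probabilities of her own actions cancel.

\paragraph{Strategies.}
Against \(\sigma_{-i}\), type \((\theta_i,\lambda_i)\) faces a finite one-person decision problem in \(G^p\), with perfect recall and posteriors \eqref{eq:beliefs}. Choosing a best action at each private history, from the last stage to the first, gives a strategy \(\rho_i(\theta_i,\lambda_i)\) that is optimal from every private history on. Define
\[
  S_i(\theta_i,\lambda_i)(h_i):=
  \begin{cases}
    \sigma_i(\theta_i)(h)&\text{if \(\theta_i\) fits \(h_i\)},\\
    \rho_i(\theta_i,\lambda_i)(h_i)&\text{otherwise}.
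  \end{cases}
\]
Then \(S\) follows \(\sigma\). By \eqref{eq:same-play} it generates the same play as \(\sigma\), so \(\mu\) obeys Bayes' rule under \(S\).

\paragraph{Sequential Rationality.}
The belief \eqref{eq:beliefs} puts weight only on opponents' types who fit \(h_i\). By (\(*\)), under \(S_{-i}\) these types play \(\sigma_{-i}\) from then on, whatever \(i\) does. It is thus enough to show that \(S_i\) is optimal from \(h_i\) against \(\sigma_{-i}\).

If \(\theta_i\) does not fit \(h_i\), then by (\(*\)) she plays \(\rho_i\) from then on, which is optimal. If \(\theta_i\) fits \(h_i\), then by (\(*\)) she plays \(\sigma_i\) from then on. Suppose that \(\rho_i\) did strictly better from \(h_i\). Since \(h_i\) is \(\sigma\)-reachable, playing \(\sigma_i\) and switching to \(\rho_i\) upon reaching \(h_i\) would give her an interim payoff above \(U_i(\theta_i;\sigma)\). A full-observation strategy in \(G\) can carry out this plan by ignoring the current actions of players outside \(O_i(\lambda_i)\), which contradicts \eqref{eq:unexploitable}. Hence \((S,\mu)\) is a PBE. \qed

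\subsection{Proof of Theorem~\ref{thm:main}}

For part~(1), every environment \((G,\mathcal L)\) has a PBE \(S\) that follows \(S^G\). By \eqref{eq:same-play} and the independence of \(\theta\) and \(\omega\), it satisfies \(U_i(\theta_i,\lambda_i;S)=U_i(\theta_i;S^G)=U_i^\star(\theta_i)\), and \(\varphi(\omega;S)=\varphi(S^G)\in\mathcal C\) for all \(\omega\in\operatorname{supp}\nu\).

For part~(2), take \(\sigma\) from Lemma~\ref{lem:limit}, and let \(S^{\mathcal L}\) be the PBE of \((G^p,\mathcal L)\) given by Lemma~\ref{lem:completion}. Let \(S^G\) equal \(S^{\mathcal L^0}\) on \(G^p\) and be arbitrary elsewhere. By \eqref{eq:same-play}, \(S^G\) and \(\sigma\) generate the same play for every \(\theta\). They therefore have the same interim payoffs, outcome rule, and pruned game, so \((G^p,S^{G^p})\) is a default mechanism that implements \((U^\star,\mathcal C)\). They also have the same reachable private histories and agree at all of them. Every \(S^{\mathcal L}\) thus follows \(S^{G^p}\), and the mechanism is leakage-proof. \qed

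\end{document}
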